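\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\begin{document}
\title{Bounding Limited-Magnitude Rank-Modulation Codes by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider codes over permutations in the $\ell_\infty$-metric, which protect
rank-modulated flash memory against limited-magnitude errors. We give a short
proof of the Tamo--Schwartz upper bound on their size, in both its finite and
its asymptotic form. Each entry of a codeword is replaced by the name of a short
interval containing it, and the resulting words are counted. The proof needs no
set-antiset theorem, no permanent, and no estimate of a factorial.

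The asymptotic bound obtained is stronger than the original and has no error
term. An explicit construction attains it. This determines the optimal rate at
every normalized distance, and shows, without estimating the size of a ball,
that the Gilbert--Varshamov-like estimate is exceeded throughout the nontrivial
range.
\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{lash} memory stores data as electric charge, which is easy to
add to a cell but expensive to remove. Bringing a cell to a prescribed level is
therefore a delicate operation. \emph{Rank modulation} \cite{JMSB} avoids it by
recording data in the relative order of the charges of $n$ cells. If noise moves
each cell only a few places in this order, the ranking read is close to the
ranking written in the $\ell_\infty$-metric. One thus seeks large sets of
permutations which are far apart in this metric.

Such codes were studied by Tamo and Schwartz \cite{TS} and by Kl{\o}ve, Lin,
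Tsai, and Tzeng \cite{KLTT}. The strongest general upper bound of \cite{TS},
which we take as its main theorem, is the code-anticode bound
\cite[Thm.~20]{TS} together with its asymptotic form \cite[Thm.~23]{TS}. The
other result highlighted there is an explicit family of codes which beats a
Gilbert--Varshamov-like estimate at normalized distances above about $0.349$.
Yehezkeally and Schwartz \cite{YS} extended this to most distances above about
$0.1$.

The only earlier proof of the full upper bound that we know is the original one.
It establishes a set-antiset theorem in the symmetric group, builds an anticode,
evaluates its size as a permanent (see also \cite{TSanti}), and applies
Stirling's formula. A simple recursion of Bereg, Haghpanah, Malouf, and
Sudborough \cite{BHMS} yields the weaker bound \cite[Thm.~16]{TS}. For distance
$n-1$, that bound is $n$, whereas the full bound is $3$.

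Our main contribution is a direct proof. The finite bound
(Theorem~\ref{th:finite}) and a sharper asymptotic bound
(Theorem~\ref{th:product}) each follow in a few lines from the one-line
Lemma~\ref{lem:reading}. We also give codes meeting the sharper bound. They beat
the Gilbert--Varshamov-like estimate at every normalized distance in $(0,1)$.

Several ingredients are borrowed. The counting principle goes back to Shannon's
bound on zero-error capacity \cite{Sha}, and for two intervals it is the
argument behind Tuza's set-pair inequality \cite{Tuz}. Our construction starts
from the congruence code of \cite{TS,KLTT}, whose multiset version is due to
Shieh and Tsai \cite{ShT}. Golowich, Kim, and Zhou \cite{GKZ} used a similar
grouping of symbols for bipartite graph-different permutations. Recently, Baker,
Bereg, Miller, and Sudborough \cite{BBMS} proved that an optimal code of length
$2d$ and distance $d$ has size $\binom{2d}{d}$. With the lengthening
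construction of \cite{KLTT}, this already gives the optimal rate for normalized
distance at least $1/2$. Below $1/2$ we know of no earlier determination of it.

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:cons} gives the
construction. Section~\ref{sec:bounds} proves the upper bounds, which do not
depend on the construction, and then compares the two sides.
Section~\ref{sec:conc} contains closing remarks.

\section{Definitions and Notations}
\label{sec:defs}

We write $[a,b]$ for the possibly empty set of integers from $a$ to $b$, put
$[n]=[1,n]$, and let $S_n$ be the set of permutations of $[n]$. Logarithms are
binary, $0\log0=0$, and $H_2(p)=-p\log p-(1-p)\log(1-p)$.

\begin{definition}
An \emph{$(n,M,d)$-LMRM code} (limited-magnitude rank-modulation code) is a set
of $M$ permutations in $S_n$, any two of which, $f\neq g$, satisfy
$|f(i)-g(i)|\geq d$ for some $i$. Its \emph{rate} is $R=(\log M)/n$, and its
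\emph{normalized distance} is $\delta=d/n$.
\end{definition}

Throughout, $1\leq d\leq n$ and
\[ n=kd+r,\qquad 0\leq r<d. \]

Let $\Phi$ be the function on $(0,1]$ which equals $\log j$ at $1/j$, for every
positive integer $j$, and is affine between consecutive such points. It is
continuous and decreasing. For $\frac1{j+1}\leq\delta\leq\frac1j$,
\[
\Phi(\delta)=(1-j\delta)(j+1)\log(j+1)+\bigl((j+1)\delta-1\bigr)j\log j.
\]
Taking $j=k$ and $\delta=d/n$ gives
\begin{equation}\label{eq:phi}
2^{n\Phi(d/n)}=(k+1)^{(k+1)r}\,k^{k(d-r)}.
\end{equation}

\section{Code Construction}
\label{sec:cons}

The code of \cite{TS,KLTT} permutes each residue class modulo $d$ within itself.
We do the same with $m$ copies of each symbol, and then break the ties.

\begin{construction}\label{con}
Given $n$, $d$, and $m\geq1$, take all words $x\in[n]^{mn}$ in which every
symbol occurs $m$ times and
\[ x_i\equiv\lceil i/m\rceil \pmod d\qquad\text{for all } i\in[mn]. \]
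In each word, replace the occurrences of each symbol $v$, from left to right, by
$(v-1)m+1,\dots,vm$. Let $C\subseteq S_{mn}$ be the set of permutations
obtained.
\end{construction}

\begin{theorem}\label{th:con}
Put $T_j=(jm)!/(m!)^j$. Then $C$ is an $(mn,M,m(d-1)+1)$-LMRM code with
$M=T_{k+1}^{\,r}T_k^{\,d-r}$, and its rate is at least
\[ \Phi(d/n)-\frac{\log(mn+1)}{m}. \]
\end{theorem}

\begin{IEEEproof}
Two distinct words differ in some coordinate by a nonzero multiple of $d$. The
corresponding permutations differ there by at least $md-(m-1)$.

Modulo $d$, the set $[n]$ has $r$ classes of size $k+1$ and $d-r$ classes of
size $k$. A class of size $j$ has $jm$ positions reserved for it, and fills them
in $T_j$ ways. This gives $M$.

For such a class, $T_j$ is the largest of at most $(mn+1)^j$ multinomial
coefficients summing to $j^{jm}$, so $T_j\geq j^{jm}/(mn+1)^j$. Multiplying over
the classes and using \eqref{eq:phi}, we get
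$M\geq2^{mn\Phi(d/n)}/(mn+1)^n$.
\end{IEEEproof}

The case $m=1$ is the original code, with the size and rate given in
\cite[Thms.~2 and 27]{TS}. For every $m$, decoding is done coordinate by
coordinate. The blocks $[(v-1)m+1,vm]$ allowed at position $i$ are at least
$m(d-1)+1$ apart, so after an error of magnitude at most $m(d-1)/2$ the nearest
allowed block reveals $x_i$.

\begin{example}
With $n=20$, $d=10$, and $m=5$ we get length $100$, distance $46$, and
$252^{10}>2^{79}$ codewords. The original code of this length and distance has
$6^8\,2^{38}<2^{59}$ codewords.
\end{example}

\section{Bounds}
\label{sec:bounds}

\subsection{General Bounds}

A \emph{window} is a set of $d$ consecutive elements of $[n]$.

\begin{definition}
Fix a list of windows $I_1,\dots,I_t$, with repetitions allowed. A word
$w\in[t]^n$ is a \emph{reading} of $f\in S_n$ if $f(i)\in I_{w_i}$ for all $i$.
\end{definition}

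Thus a reading of $f$ is formed by choosing, separately for each value
$v\in[n]$, the index of a window containing $v$, and writing it where $f$ has
$v$.

\begin{lemma}\label{lem:reading}
Distinct codewords of an $(n,M,d)$-LMRM code have no common reading.
\end{lemma}

\begin{IEEEproof}
If $f(i),g(i)\in I_{w_i}$ for all $i$, then $|f(i)-g(i)|<d$ for all $i$.
\end{IEEEproof}

Counting readings of one composition gives the finite bound.

\begin{theorem}\label{th:finite}
Let $a,b\geq r$ be integers with $a+b=d+r$. Every $(n,M,d)$-LMRM code satisfies
\[ M\binom{d-r}{a-r}\leq\frac{n!}{(d!)^{k-1}\,a!\,b!}. \]
\end{theorem}

\begin{IEEEproof}
Take $I_j=[(j-1)d+1,jd]$ for $j\in[k]$, and $I_{k+1}=[n-d+1,n]$. The right-hand
side counts the words in which the letters $1,\dots,k+1$ occur $d,\dots,d,a,b$
times, respectively. The last two windows share $d-r$ values and have $r$
further values each, and every unshared value of $[n]$ lies in exactly one
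window. Hence a reading has this composition exactly when $a-r$ of the shared
values choose the index $k$. Each codeword therefore has $\binom{d-r}{a-r}$
readings among these words, and Lemma~\ref{lem:reading} applies.
\end{IEEEproof}

For $a=\lfloor\frac{d+r}2\rfloor$ and $b=\lceil\frac{d+r}2\rceil$, the theorem
reads
\[
M\leq\frac{n!\,\bigl(\lfloor\frac{d+r}2\rfloor-r\bigr)!\,
\bigl(\lceil\frac{d+r}2\rceil-r\bigr)!}
{(d!)^{\lfloor n/d\rfloor-1}\,(d-r)!\,
\lfloor\frac{d+r}2\rfloor!\,\lceil\frac{d+r}2\rceil!},
\]
which is exactly \cite[Thm.~20]{TS}. For $a=d$ and $b=r$ it gives
$M\leq n!/((d!)^k\,r!)$, which is \cite[Thms.~8 and 16]{TS}.

For the rate it is easier to count all readings, with no condition on their
composition.

\begin{theorem}\label{th:product}
Every $(n,M,d)$-LMRM code satisfies
\[ M\leq(k+1)^{(k+1)r}\,k^{k(d-r)},
\qquad\text{that is,}\qquad R\leq\Phi(\delta). \]
\end{theorem}

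\begin{IEEEproof}
For each $j\in[0,k]$, remove the gap $[jd+1,jd+r]$ from $[n]$, and cut the $jd$
values below it and the $(k-j)d$ values above it into $k$ windows in total. List
all $k(k+1)$ windows so obtained. The gaps are disjoint, so each of the $(k+1)r$
values in a gap lies in $k$ listed windows, and each of the other $k(d-r)$
values lies in $k+1$. By Lemma~\ref{lem:reading},
\[ M\cdot k^{(k+1)r}(k+1)^{k(d-r)}\leq\bigl(k(k+1)\bigr)^n. \]
Since $n=(k+1)r+k(d-r)$, this is the bound on $M$, and \eqref{eq:phi} turns it
into the bound on $R$.
\end{IEEEproof}

Once normalized, the multiplicities of the windows in this list are the weights
of the optimal input to a uniform-noise channel with a peak constraint
\cite{Oet}; see also \cite{SDEP}.

\subsection{Codes and Anticodes}

We pause to relate these proofs to the original one. The permutations having a
given reading are pairwise at distance less than $d$, so they form an
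\emph{anticode}. For the words of Theorem~\ref{th:finite}, with balanced $a$ and
$b$, this is the anticode of \cite[Thm.~19]{TS} up to the order of the
coordinates. The choice of windows in that theorem is thus due to Tamo and
Schwartz.

The saving comes from the direction of the count. The permutations with a given
reading are counted by a permanent, because their entries must be distinct, and
the set-antiset theorem is then needed to turn that number into a bound. The
readings of a given permutation come from independent choices, and their number
bounds the code at once. This independence also lets Theorem~\ref{th:product}
use many overlapping windows at no extra cost.

\subsection{Asymptotic Bounds}

We first check that Theorem~\ref{th:product} contains \cite[Thm.~23]{TS}, which
is the following statement with an additional term $o(1)$.

\begin{corollary}\label{cor:asym}
Every $(n,M,d)$-LMRM code satisfies, with $k=\lfloor1/\delta\rfloor$,
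\[
R\leq U(\delta):=(k-1)\delta\log(k-1)+H_2\bigl((k-1)\delta\bigr)+2-2k\delta.
\]
\end{corollary}

\begin{IEEEproof}
With $k$ held fixed, $U$ is concave on the real interval
$\frac1{k+1}\leq\delta\leq\frac1k$. Writing $q=1-(k-1)\delta$, we have
\[ U(\delta)=\log\frac1\delta-q\log\frac q\delta+2-2k\delta. \]
At $\delta=\frac1k$ we have $q=\delta$ and $2-2k\delta=0$. At
$\delta=\frac1{k+1}$ we have $q=2\delta=2-2k\delta$. So $U=\log\frac1\delta$ at
both endpoints. Hence $\Phi$ is the chord of $U$, and
$R\leq\Phi(\delta)\leq U(\delta)$.
\end{IEEEproof}

For $k\geq2$ the concavity is strict, so $\Phi(\delta)<U(\delta)$ whenever
$\delta<1/2$ and $1/\delta$ is not an integer. No further improvement is
possible.

\begin{theorem}\label{th:rate}
For every $0<\delta\leq1$, the largest rate of an LMRM code of length $N$ and
distance at least $\delta N$ tends to $\Phi(\delta)$ as $N\to\infty$.
\end{theorem}

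\begin{IEEEproof}
The rate is at most $\Phi(\delta)$ by Theorem~\ref{th:product}, since $\Phi$ is
decreasing. As $\Phi(1)=0$, we may assume $\delta<1$. Apply
Construction~\ref{con} with
\[ m=n=\lfloor\sqrt N\rfloor,\qquad d=\lceil\delta N/m\rceil+1. \]
Here $d/n\to\delta$, so $d\leq n$ for large $N$. Extend the codewords to length
$N$ by fixed points. By Theorem~\ref{th:con}, the distance exceeds $\delta N$
and the rate is at least
\[ \frac{m^2}{N}\left(\Phi(d/n)-\frac{\log(m^2+1)}m\right), \]
which tends to $\Phi(\delta)$.
\end{IEEEproof}

Finally, \cite[Thm.~25]{TS} uses a greedy argument and Br\'egman's permanent
inequality to obtain codes of rate at least $f_{\mathrm{GV}}(\delta)+o(1)$,
where
\[
f_{\mathrm{GV}}(\delta)=
\begin{cases}
\log\frac1\delta+2\delta(\log e-1)-1, & 0<\delta\leq\frac12,\\[2pt]
2(1-\delta)\log e-2\delta\log\frac1\delta, & \frac12\leq\delta\leq1.
\end{cases}
\]
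That theorem is trivial at $\delta=1$. For all other $\delta$, the next
corollary proves it and shows that explicit codes do strictly better.

\begin{corollary}
For every $0<\delta<1$, the codes in the proof of Theorem~\ref{th:rate} have
limiting rate
\[ \Phi(\delta)\geq\log\frac1\delta>f_{\mathrm{GV}}(\delta). \]
\end{corollary}

\begin{IEEEproof}
The first inequality holds because $\Phi$ consists of chords of the convex
function $\log\frac1\delta$. For $\delta\leq\frac12$, the second follows from
$\log e<2$. For $\frac12\leq\delta<1$, the inequality
$(1-\delta)\log e<\log\frac1\delta$ gives
$f_{\mathrm{GV}}(\delta)<2(1-\delta)\log\frac1\delta\leq\log\frac1\delta$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

Both forms of the Tamo--Schwartz bound follow from the fact that two codewords
cannot share a reading. Counting readings of one composition gives the finite
bound. Counting all readings, for a suitable list of windows, gives
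$R\leq\Phi(\delta)$, and the congruence code with repeated symbols attains this
rate in the limit.

Two questions remain. The codes of Construction~\ref{con} need not be groups
when $m>1$, so Theorem~\ref{th:rate} does not settle the optimal rate of the
subgroup codes also treated in \cite{TS}. Moreover, it is conjectured in
\cite{BBMS} that the bound $n!/(d!)^k$ is attained whenever $n=kd$. For fixed
$k$, Theorem~\ref{th:rate} confirms this only up to a factor of $2^{o(n)}$.

\begin{thebibliography}{99}

\bibitem{BBMS} Z.~Baker, S.~Bereg, Z.~Miller, and I.~H. Sudborough, ``On
formulas and bounds for Chebyshev permutation arrays,'' arXiv:2612.20285, 2026.

\bibitem{BHMS} S.~Bereg, M.~Haghpanah, B.~Malouf, and I.~H. Sudborough,
``Improved bounds for permutation arrays under Chebyshev distance,''
\emph{Des. Codes Cryptogr.}, vol.~92, pp.~1023--1039, 2024.

\bibitem{GKZ} L.~Golowich, C.~Kim, and R.~Zhou, ``Maximum size of a family of
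pairwise graph-different permutations,'' arXiv:1702.08579, 2017.

\bibitem{JMSB} A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank
modulation for flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6,
pp.~2659--2673, 2009.

\bibitem{KLTT} T.~Kl{\o}ve, T.-T. Lin, S.-C. Tsai, and W.-G. Tzeng,
``Permutation arrays under the Chebyshev distance,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, no.~6, pp.~2611--2617, 2010.

\bibitem{Oet} W.~Oettli, ``Capacity-achieving input distributions for some
amplitude-limited channels with additive noise,'' \emph{IEEE Trans. Inf.
Theory}, vol.~20, no.~3, pp.~372--374, 1974.

\bibitem{Sha} C.~E. Shannon, ``The zero error capacity of a noisy channel,''
\emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.

\bibitem{ShT} M.-Z. Shieh and S.-C. Tsai, ``Decoding frequency permutation
arrays under Chebyshev distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
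no.~11, pp.~5730--5737, 2010.

\bibitem{SDEP} J.~Stapmanns, C.~Dias, L.~Eilers, and J.-P. Pfister,
``Capacity-achieving input distribution of the additive uniform noise channel
with peak amplitude and cost constraint,'' arXiv:2501.16145, 2025.

\bibitem{TS} I.~Tamo and M.~Schwartz, ``Correcting limited-magnitude errors in
the rank-modulation scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6,
pp.~2551--2560, 2010; arXiv:0907.3387.

\bibitem{TSanti} I.~Tamo and M.~Schwartz, ``On optimal anticodes over
permutations with the infinity norm,'' arXiv:1004.1938, 2010.

\bibitem{Tuz} Zs.~Tuza, ``Inequalities for two set systems with prescribed
intersections,'' \emph{Graphs Combin.}, vol.~3, pp.~75--80, 1987.

\bibitem{YS} Y.~Yehezkeally and M.~Schwartz, ``Limited-magnitude
error-correcting Gray codes for rank modulation,'' \emph{IEEE Trans. Inf.
Theory}, vol.~63, no.~9, 2017; arXiv:1601.05218.

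\end{thebibliography}
\end{document}
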